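\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Extreme fragments in a $k$-regular fragmentation]{A short proof of sharp concentration for the extreme fragments in a $k$-regular self-similar fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $k$-regular self-similar fragmentation of index $\alpha>0$, a fragment of size $u$ splits into $k$ equal parts at rate $u^\alpha$. Dyszewski, Gantert, Johnston, Prochno and Schmid showed that, almost surely at all large times, the largest and the smallest fragment each have one of two explicit sizes, and that the last splitting times in a generation have a Poisson limit. We give short, self-contained proofs of these theorems which use no correlation estimates. The smallest fragment is located by repeatedly following the child that splits first. This greedy rule matches the union bound up to a constant factor and gives a narrower concentration window. The Poisson limit follows by conditioning on the preceding generation.
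\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Stochastic models for an object that falls apart over time go back to Kolmogorov \cite{Kol}. In the self-similar models of Filippov \cite{Fil} and Bertoin \cite{Ber02}, the pieces evolve independently, and a piece of size $u$ splits at a rate proportional to $u^\alpha$. For $\alpha>0$ this mechanism evens out the sizes, and Bertoin \cite{Ber03} proved under mild assumptions that the largest piece at time $t$ has size $t^{-1/\alpha+o(1)}$. Dyszewski, Gantert, Johnston, Prochno and Schmid \cite{DGJPS} obtained far more precise results for the following process.

\begin{df}
Let $k\ge2$ be an integer and let $\alpha>0$. The $k$-regular self-similar fragmentation of index $\alpha$ starts from the interval $[0,1)$. Independently of all others, an interval of length $u$ is replaced at rate $u^\alpha$ by its $k$ consecutive subintervals of length $u/k$.
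\end{df}

For $k=2$ this is the growing tree of Aldous and Shields \cite{AS}. If also $\alpha=1$, it is the digital search tree in continuous time; see Janson and Thacker \cite{JT}. Drmota, Fuchs, Hwang and Neininger \cite{DFHN} proved two-point concentration in probability for the height and the saturation level of digital search trees, using the second moment method and an analytic study of the variance of the profile. More recently, Dyszewski, Johnston, Palau and Prochno \cite{DJPP} located the largest fragment for a broad class of non-lattice splitting rules.

The purpose of this article is to give simpler proofs of the main results of \cite{DGJPS}. Throughout, $k^{-m_t}$ and $k^{-M_t}$ denote the sizes of the largest and the smallest fragment at time $t$, and
\[
\gamma:=\log k,\qquad \kappa:=\frac1{\gamma\alpha},\qquad q:=k^{-\alpha}=e^{-1/\kappa}.
\]
The first result concerns the largest fragment.

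\begin{thmalpha}\label{thm:A}
Let $g(t):=\kappa\big(\log t-\log\log t-\log(\gamma\kappa)\big)$ and $\mu_1:=\kappa+2/\gamma$. Almost surely, for all sufficiently large $t$,
\[
m_t\in\left\{\left\lceil g(t)-\mu_1\frac{\log\log t}{\log t}\right\rceil,\ \left\lceil g(t)+\mu_1\frac{\log\log t}{\log t}\right\rceil\right\}.
\]
\end{thmalpha}

The second, and the harder of the two, concerns the smallest fragment.

\begin{thmalpha}\label{thm:B}
Let $c:=-\frac1{2\kappa}-\log\kappa+\gamma-\frac12\log(2\gamma)+1$, $\mu_2:=2\kappa^{2/3}$ and
\[
h(t):=\kappa\Big(\log t+\sqrt{2\gamma\log t}-\frac12\log\log t+c\Big).
\]
Almost surely, for all sufficiently large $t$,
\[
M_t\in\left\{\left\lceil h(t)-\frac{\mu_2}{\log^{1/3}t}\right\rceil,\ \left\lceil h(t)+\frac{\mu_2}{\log^{1/3}t}\right\rceil\right\}.
\]
The same holds with $\mu_2/\log^{1/3}t$ replaced by $C\log\log t/\sqrt{\log t}$, for some $C=C(k,\alpha)$.
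\end{thmalpha}

The last sentence sharpens the statement in \cite{DGJPS}. The proof given there combines two-sided asymptotics for the left tail of an infinite sum of exponentials with three decoupling estimates and a variance computation. We use the following observation instead. \emph{A lineage which always passes to the child that splits first runs exactly $k$ times as fast as a fixed lineage.} The probability of crossing $r$ generations in a very short time $s$ is proportional to $s^r$, up to a bounded factor. The greedy lineage therefore gains a factor $k^r$, which is just what the union bound over all $k^r$ lineages allows. Since greedy lineages started from different intervals of one generation are independent, there are no correlations to control.

We also prove the third main result of \cite{DGJPS}, the Poisson limit stated as Theorem \ref{thm:C} below. Its original proof computes all joint factorial moments, using a correlation inequality and separate bounds for closely and distantly related tuples. Here it follows from one conditioning and the law of large numbers.

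Some ingredients are taken from \cite{DGJPS} and are proved again for completeness: the branching random walk representation, the elementary bound of Lemma \ref{lem:simplex}, and the argument for Theorem \ref{thm:A}, which was already short. Greedy paths are a familiar source of one-sided bounds in branching processes; a different greedy rule, following the largest child, is discussed in \cite[Section 2.2]{DJPP}. The point here is that the greedy bound is sharp. Conditioning on all but the last generation is also a known device, used for instance for the modified branching random walks of Bandyopadhyay and Ghosh \cite{BG}.

Section \ref{sec:brw} introduces the branching random walk and states the results on its extremes. Section \ref{sec:prelim} contains two preliminary lemmas. Theorems \ref{thm:A} and \ref{thm:C} are proved in Section \ref{sec:right}. Theorem \ref{thm:B} is proved in Section \ref{sec:left}, which does not depend on Section \ref{sec:right}.

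\section{The branching random walk and its extremes}\label{sec:brw}

\subsection{The representation}
Let $\T_n$ be the set of the $k^n$ intervals $[jk^{-n},(j+1)k^{-n})\subseteq[0,1)$. These sets are the generations of a $k$-ary tree. For $v\in\T_n$ and $i\le n$, write $v_i$ for the ancestor of $v$ in $\T_i$. Attach independent standard exponential weights $W(v)$ to the vertices, and let $\F_n$ be the $\sigma$-field generated by the weights in generations $0,\dots,n$.

We construct the fragmentation by giving $v\in\T_n$ the lifetime $q^{-n}W(v)$. Then $v$ splits at time $q^{-n}K(v)$, where
\begin{equation}\label{eq:K}
K(v):=\sum_{i=0}^n q^iW(v_{n-i}).
\end{equation}
In \cite{DGJPS}, the family $(K(v))$ is called the rescaled expanding branching random walk. For $v\in\T_n$, the variable $K(v)$ has the law of
\[
K_n:=\sum_{i=0}^nq^iW_i,
\]
where $W_0,W_1,\dots$ are independent standard exponentials. Let $K_n^{\max}$ and $K_n^{\min}$ be the maximum and the minimum of $K(v)$ over $v\in\T_n$. We have $m_t>n$ exactly when every interval of $\T_n$ has split by time $t$, and $M_t>n$ exactly when at least one has. Hence
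\begin{equation}\label{eq:dual}
m_t=\min\{n:q^{-n}K_n^{\max}>t\},\qquad M_t=\min\{n:q^{-n}K_n^{\min}>t\}.
\end{equation}

\subsection{Large fragments}
Put $\varphi_n:=\prod_{i=1}^n(1-q^i)$. Since $\sum_i q^i<\infty$, these products decrease to a limit $\varphi_\infty>0$. Define
\[
N_n:=\sum_{v\in\T_n}\delta_{K(v)-\gamma n},\qquad \tau_n:=K_n^{\max}-\gamma n.
\]

\begin{thmalpha}\label{thm:C}
For every $\ell\ge1$, as $n\to\infty$, the vector $(N_n,\dots,N_{n+\ell-1})$ converges in distribution, for the vague topology, to a vector of $\ell$ independent Poisson point processes on $\R$, each of intensity $e^{-s}\,ds/\varphi_\infty$.
\end{thmalpha}

The same proof gives the Gumbel limit of \cite{DGJPS} for the last splitting time in a generation.

\begin{cor}\label{cor:gumbel}
For every $s\in\R$, we have $\P(\tau_n\le s)\to\exp(-e^{-s}/\varphi_\infty)$.
\end{cor}

\subsection{Small fragments}
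Theorem \ref{thm:B} will be deduced from the next result, which appears in \cite[Theorem 2.2]{DGJPS} with the larger error bound $n^{-1/3}$.

\begin{thm}\label{thm:min}
Let
\[
w_n:=\sqrt{\frac{2\gamma}{\kappa}n}-\frac12\log n-\frac1{2\kappa}-\frac12\log\kappa+1-\frac12\log(2\gamma).
\]
There is a constant $C=C(k,\alpha)$ such that almost surely, for all sufficiently large $n$,
\[
\big|\log K_n^{\min}+w_n\big|\le C\,\frac{\log n}{\sqrt n}.
\]
\end{thm}

\section{Preliminaries}\label{sec:prelim}

From now on, the constants in $O(\cdot)$ are deterministic and, unless stated otherwise, depend only on $k$ and $\alpha$. An almost sure estimate is understood to hold from some random index onwards.

\subsection{The right tail}

\begin{lemma}\label{lem:tail}
For $n\ge0$ and $x\in\R$, we have $\E[e^{qK_n}]=1/\varphi_{n+1}$ and $\P(K_n>x)\le e^{-x}/\varphi_\infty$.
\end{lemma}

\begin{proof}
The identity follows from $\E[e^{\theta W_0}]=1/(1-\theta)$ for $\theta<1$. Since $\P(W_0>z)\le e^{-z}$ for every real $z$, conditioning on $W_1,\dots,W_n$ gives $\P(K_n>x)\le e^{-x}\E[e^{K_n-W_0}]=e^{-x}/\varphi_n$.
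\end{proof}

\subsection{From generations to times}
By the following variant of \cite[Lemma 3.2]{DGJPS}, it is enough to evaluate $g$ and $h$ at the jump times of $m_t$ and $M_t$.

\begin{lemma}\label{lem:convert}
Let $T_n$ increase to infinity. Let $f$ and $\varepsilon$ be functions such that $\varepsilon(t)\to0$ as $t\to\infty$ and both $f-\varepsilon$ and $f+\varepsilon$ are eventually increasing. If $|f(T_n)-n|<\varepsilon(T_n)$ for all large $n$, then for all large $t$,
\[
\min\{n:T_n>t\}\in\big\{\lceil f(t)-\varepsilon(t)\rceil,\ \lceil f(t)+\varepsilon(t)\rceil\big\}.
\]
\end{lemma}

\begin{proof}
If $t$ is large and $T_{n-1}\le t<T_n$, then
\[
(f-\varepsilon)(t)\le(f-\varepsilon)(T_n)<n,\qquad (f+\varepsilon)(t)\ge(f+\varepsilon)(T_{n-1})>n-1.
\]
So $n$ lies between the two ceilings, and these differ by at most one once $\varepsilon(t)<1/2$.
\end{proof}

As the inequalities are strict, the lemma also holds if $\lceil x\rceil$ is read as the least integer strictly greater than $x$. In each of our applications the derivative of $f\pm\varepsilon$ with respect to $\log t$ tends to $\kappa$, so the monotonicity assumption is satisfied.

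\section{The rightmost particles}\label{sec:right}

\subsection{Proof of Theorem \ref{thm:A}}
Let $0\le x\le\gamma n$. The union bound and Lemma \ref{lem:tail} give $\P(\tau_n>x)\le e^{-x}/\varphi_\infty$. Since $K(v)\ge W(v)$, we also have
\[
\P(\tau_n<-x)\le(1-k^{-n}e^x)^{k^n}\le\exp(-e^x).
\]
Taking $x=\frac32\log n$, the Borel--Cantelli lemma shows that almost surely
\begin{equation}\label{eq:tau}
|\tau_n|\le\tfrac32\log n\qquad\text{for all large }n.
\end{equation}
Thus $T_n:=q^{-n}K_n^{\max}=e^{n/\kappa}(\gamma n+\tau_n)$ satisfies
\begin{align*}
\log T_n&=\frac n\kappa+\log(\gamma n)+\frac{\tau_n}{\gamma n}+O(1/n),\\
\log\log T_n&=\log\frac n\kappa+\frac{\kappa\log n}{n}+O(1/n).
\end{align*}
In particular $\log\log T_n/\log T_n\sim\kappa\log n/n$, and
\[
|g(T_n)-n|=\frac\kappa n\Big|\frac{\tau_n}{\gamma}-\kappa\log n+O(1)\Big|
\le\Big(\frac3{2\gamma}+\kappa+o(1)\Big)\frac{\log\log T_n}{\log T_n}.
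\]
Since $\frac3{2\gamma}+\kappa<\mu_1$, the theorem follows from \eqref{eq:dual} and Lemma \ref{lem:convert}. \qed

\subsection{Proof of Theorem \ref{thm:C}}
Given $\F_n$, the points of $N_{n+1}$ are independent. We will see that their intensity is governed by the single average
\[
Z_n:=k^{-n}\sum_{u\in\T_n}e^{qK(u)}.
\]

\begin{lemma}\label{lem:lln}
As $n\to\infty$, $Z_n\to1/\varphi_\infty$ in $L^1$.
\end{lemma}

\begin{proof}
Fix $j$. For $n\ge j$, define $Z_{n,j}$ like $Z_n$, but keeping only the terms $i\le j$ in \eqref{eq:K}. Grouping vertices by their ancestor in $\T_{n-j}$ shows that $Z_{n,j}$ is an average of $k^{n-j}$ independent copies of $Z_j$. By Lemma \ref{lem:tail} and the law of large numbers, $Z_{n,j}\to1/\varphi_{j+1}$ in $L^1$. Moreover, $Z_n-Z_{n,j}$ is non-negative and has mean $1/\varphi_{n+1}-1/\varphi_{j+1}$. Therefore
\[
\limsup_{n\to\infty}\E\big|Z_n-1/\varphi_\infty\big|\le2\big(1/\varphi_\infty-1/\varphi_{j+1}\big).
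\]
Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} and Corollary \ref{cor:gumbel}]
Let $f:\R\to[0,\infty]$ be measurable and zero on some half-line $(-\infty,a]$. Write $N_n(f):=\int f\,dN_n$ and
\[
I(f):=\int_\R\big(1-e^{-f(s)}\big)e^{-s}\,ds\le e^{-a}.
\]
For $u\in\T_n$, put $b(u):=k^{-n-1}e^{qK(u)}$. Then $k\sum_{u\in\T_n}b(u)=Z_n$, and by \eqref{eq:tau},
\[
\beta_n:=\max_{u\in\T_n}b(u)=e^{q\tau_n-(1-q)\gamma n-\gamma}\longrightarrow0\qquad\text{almost surely}.
\]
A child $v$ of $u$ contributes to $N_{n+1}$ the point $\log b(u)+W(v)$. Given $\F_n$, this point has density $b(u)e^{-s}$ on $(\log b(u),\infty)$. Hence, once $\beta_n\le e^a/2$,
\[
\E\big[e^{-N_{n+1}(f)}\,\big|\,\F_n\big]=\prod_{u\in\T_n}\big(1-I(f)b(u)\big)^k=\exp\big(-I(f)Z_n(1+O(\beta_n))\big),
\]
where the implied constant depends on $a$. By Lemma \ref{lem:lln} and bounded convergence,
\begin{equation}\label{eq:laplace}
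\E\big[e^{-N_{n+1}(f)}\,\big|\,\F_n\big]\longrightarrow e^{-I(f)/\varphi_\infty}\qquad\text{in }L^1.
\end{equation}
Taking $f=\infty$ on $(s,\infty)$ and $f=0$ elsewhere proves the corollary.

Now let $f_0,\dots,f_{\ell-1}\ge0$ be continuous with compact support. The limit in \eqref{eq:laplace} is deterministic, so we may remove the factors below one at a time, starting with the last, by conditioning on the preceding generations. This gives
\[
\E\Big[\prod_{i=0}^{\ell-1}e^{-N_{n+i}(f_i)}\Big]\longrightarrow\prod_{i=0}^{\ell-1}e^{-I(f_i)/\varphi_\infty}.
\]
The right-hand side is the joint Laplace functional of the independent Poisson processes in the statement. Point processes on a locally compact second countable Hausdorff space converge in distribution if their Laplace functionals converge to that of the limit for all non-negative continuous functions of compact support \cite[Proposition 3.19]{Res}. Applying this on $\R\times\{0,\dots,\ell-1\}$ completes the proof.
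\end{proof}

\section{The leftmost particles}\label{sec:left}

\subsection{Two estimates}
For an integer $r\ge1$ and $s>0$, set
\[
a_r(s):=\frac{s^r}{r!}\,q^{-r(r-1)/2}.
\]
All we need to know about left tails is the following bound; compare \cite[Lemma 5.1]{DGJPS}.

\begin{lemma}\label{lem:simplex}
For $r\ge1$ and $s>0$,
\[
a_r(s)\exp\Big(-\frac{s}{(1-q)\,rq^r}\Big)\le\P(K_{r-1}\le s)\le a_r(s).
\]
\end{lemma}

\begin{proof}
Integrate the density of $(q^iW_i)_{0\le i<r}$ over the simplex $\{z\in[0,\infty)^r:\sum_iz_i\le s\}$, which has volume $s^r/r!$. If $\zeta$ is uniform on this simplex, we get
\[
\P(K_{r-1}\le s)=a_r(s)\,\E\Big[\exp\Big(-\sum_{i=0}^{r-1}q^{-i}\zeta_i\Big)\Big].
\]
The expectation is at most one. For the lower bound use Jensen's inequality, together with $\E[\zeta_i]=s/(r+1)$ and $\sum_{i<r}q^{-i}\le q^{-r}/(1-q)$.
\end{proof}

The next lemma takes the place of the second moment method.

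\begin{lemma}[Greedy descent]\label{lem:greedy}
For $1\le r\le n$, $s>0$ and $x\ge0$,
\[
\P\big(K_n^{\min}>s+q^rx\big)\le\exp\big(-k^{n-r}\,\P(K_{r-1}\le ks)\big)+e^{-x}/\varphi_\infty.
\]
\end{lemma}

\begin{proof}
For $u\in\T_{n-r}$, put $u^{(0)}:=u$, let $u^{(j)}$ be the child of $u^{(j-1)}$ of smallest weight, and set
\[
G(u):=\sum_{j=1}^rq^{r-j}W(u^{(j)}).
\]
Given the weights in all earlier generations, $W(u^{(j)})$ is the minimum of $k$ independent standard exponentials, and so has the law of $W_0/k$. Thus $G(u)$ has the law of $K_{r-1}/k$. Moreover, $G(u)$ depends only on the weights of the strict descendants of $u$. The variables $G(u)$ are therefore independent of each other and of $\F_{n-r}$.

Let $u_*\in\T_{n-r}$ minimise $G$. Then
\begin{equation}\label{eq:G}
\P\big(G(u_*)>s\big)=\P(K_{r-1}>ks)^{k^{n-r}}\le\exp\big(-k^{n-r}\,\P(K_{r-1}\le ks)\big).
\end{equation}
Since $u_*$ is independent of $\F_{n-r}$, the variable $K(u_*)$ has the law of $K_{n-r}$, and Lemma \ref{lem:tail} gives $\P(K(u_*)>x)\le e^{-x}/\varphi_\infty$. The claim follows because, by \eqref{eq:K},
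\begin{equation}\label{eq:greedy}
K_n^{\min}\le K\big(u_*^{(r)}\big)=G(u_*)+q^rK(u_*).\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}
Put $y:=\sqrt{2\gamma\kappa n}$ and $r:=\lceil y\rceil$, and take $n$ so large that $2\log n\le r\le n$. Define $s_n$ by $k^na_r(s_n)=1$. Since $\gamma n=y^2/(2\kappa)$ and $y^2/r+r=2y+(r-y)^2/r$, Stirling's formula gives
\begin{equation}\label{eq:sn}
\begin{aligned}
\log s_n&=\frac{\log r!}{r}-\frac1{2\kappa}\Big(\frac{y^2}{r}+r-1\Big)\\
&=\log y-1-\frac y\kappa+\frac1{2\kappa}+\frac{\log y}{2y}+O(1/y)
=-w_n+\frac{\log y}{2y}+O(1/y).
\end{aligned}
\end{equation}
In particular, the ratio $s_n/(rq^r)$ is bounded away from zero and infinity.

Let $0\le x\le r$. Since $K_n\ge K_{r-1}$, the union bound and Lemma \ref{lem:simplex} give
\begin{equation}\label{eq:lower}
\P\big(K_n^{\min}\le s_ne^{-x/r}\big)\le k^na_r(s_ne^{-x/r})=e^{-x}.
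\end{equation}
In the other direction, take $s:=s_ne^{x/r}$. Then $ks/(rq^r)$ is bounded, so Lemma \ref{lem:simplex} provides a constant $\delta=\delta(k,\alpha)>0$ such that
\begin{equation}\label{eq:match}
k^{n-r}\,\P(K_{r-1}\le ks)\ge\delta k^{n-r}a_r(ks)=\delta k^na_r(s)=\delta e^x.
\end{equation}
By Lemma \ref{lem:greedy},
\begin{equation}\label{eq:upper}
\P\big(K_n^{\min}>s_ne^{x/r}+q^rx\big)\le\exp(-\delta e^x)+e^{-x}/\varphi_\infty.
\end{equation}
For $x=2\log n$, the bounds \eqref{eq:lower} and \eqref{eq:upper} are summable in $n$. As $q^rx=O(s_nx/r)$, the Borel--Cantelli lemma yields $\log K_n^{\min}=\log s_n+O(\log n/\sqrt n)$ almost surely. Together with \eqref{eq:sn}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Put $T_n:=q^{-n}K_n^{\min}$, $z:=n/\kappa$ and $\eta_n:=\log n/\sqrt n$. By the definitions of $w_n$ and $c$, Theorem \ref{thm:min} says that almost surely
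\[
\log T_n=z-\sqrt{2\gamma z}+\tfrac12\log z+\gamma-c+O(\eta_n).
\]
In particular $\log T_n=z\big(1-\sqrt{2\gamma/z}+O(\log n/n)\big)$, whence
\[
\sqrt{2\gamma\log T_n}=\sqrt{2\gamma z}-\gamma+O(\eta_n),\qquad \log\log T_n=\log z+O(\eta_n).
\]
Substituting these three expansions into $h$, we find
\[
h(T_n)=\kappa z+O(\eta_n)=n+O\Big(\frac{\log\log T_n}{\sqrt{\log T_n}}\Big).
\]
Lemma \ref{lem:convert} therefore applies with $f=h$, both for $\varepsilon(t)=\mu_2/\log^{1/3}t$ and for $\varepsilon(t)=C\log\log t/\sqrt{\log t}$ with $C$ large enough. In view of \eqref{eq:dual}, this proves both assertions. \qed

\begin{rem}
The same estimates also give $\E[K_n^{\min}]=s_n(1+O(1/r))$. Indeed, \eqref{eq:lower} implies $\E[\log(K_n^{\min}/s_n)]\ge-1/r$, and the lower bound follows by Jensen's inequality. For the upper bound, \eqref{eq:G} and \eqref{eq:match} show that
\[
\P\big(G(u_*)>s\big)\le\exp(-\delta e^r/2)\,\P(K_{r-1}>ks)\qquad\text{for }s\ge es_n\text{ and }n>r.
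\]
Integrating the tail of $G(u_*)$ and using \eqref{eq:greedy}, we obtain
\[
\E[K_n^{\min}]\le s_n+\frac{es_n}{r}\int_0^r\exp(-\delta e^x)\,dx+\frac{\exp(-\delta e^r/2)+q^r}{1-q}=s_n\big(1+O(1/r)\big).
\]
For $k=2$ and $\alpha=1$, it follows from \eqref{eq:sn} that
\[
\log_2\E\big[2^nK_n^{\min}\big]=n+1-\sqrt{2n}+\frac12\log_2n-\frac1{\log2}+\frac{\log_2n}{4\sqrt{2n}}+O(n^{-1/2}).
\]
By \cite{JT}, $2^nK_n^{\min}$ has the law of the duration of continuous-time border aggregation on the binary tree of height $n+1$, and this is the estimate for its mean proposed in \cite[Conjecture 1.3]{JT}.
\end{rem}

\end{document}
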